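\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[The mean curvature gap for biharmonic submanifolds]
{A short proof of the gap theorem for biharmonic submanifolds with
parallel mean curvature in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Balmu\c s and Oniciuc showed that an $m$-dimensional proper biharmonic
submanifold of the unit sphere with parallel mean curvature vector field
$H$ and $|H|<1$ satisfies $|H|\leq (m-2)/m$, and they determined the
equality case. We give a short proof of this theorem, based on the
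Bochner formula for functions and on the constant rank theorem. Their
classification in the case of a parallel Weingarten operator $A_H$
follows from the same two lemmas.
\end{abstract}

\maketitle

\section{Introduction}

A map $\varphi$ between Riemannian manifolds is {\it biharmonic} when it
solves the Euler--Lagrange equation of the {\it bienergy}
$$
E_2(\varphi)=\frac12\int_M|\tau(\varphi)|^2\,v_g,
\qquad \tau(\varphi)=\trace\nabla d\varphi .
$$
This equation was computed by G.Y.~Jiang in \cite{J86}. For an isometric
immersion $\varphi:M^m\to\mathbb{S}^n$ into the unit sphere, with mean
curvature vector field $H$, it reduces to
\begin{equation}\label{eq: bih}
\Delta^\varphi H=mH,
\end{equation}
where $\Delta^\varphi$ is the rough Laplacian of
$\varphi^{-1}(T\mathbb{S}^n)$. All our Laplacians, on functions, tensor
fields and sections, have the sign
$$
\Delta=-\trace\nabla^2 .
$$
The non-minimal solutions of \eqref{eq: bih} are the {\it proper
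biharmonic submanifolds} of $\mathbb{S}^n$.

If such a submanifold has constant mean curvature, then $|H|\leq 1$ (see
\cite{O03}). Under the stronger hypothesis $\nabla^\perp H=0$, and for
$m>2$, A.~Balmu\c s and C.~Oniciuc proved that $|H|$ omits the interval
$(\frac{m-2}{m},1)$, and that the value $\frac{m-2}{m}$ characterizes
the products of a minimal submanifold of $\mathbb{S}^{n-2}(1/\sqrt2)$
with a circle \cite[Theorem 3.11]{BO12}. They also described the
submanifolds for which, in addition, the Weingarten operator $A_H$ is
parallel \cite[Theorem 3.16]{BO12}.

The proof in \cite{BO12} has three stages. The Gauss, Codazzi and Ricci
equations give a formula of Simons type (see \cite{NS69,S68}) for
$\Phi=A_H-|H|^2I$. Okumura's inequality \cite{O74} turns this formula
into the bound. The equality case is then settled with the de Rham
theorem, the Frenet equations, Moore's lemma \cite{M71}, and the
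descriptions of the non-full and of the product biharmonic submanifolds.
A Simons formula and Okumura's inequality also underlie the extension to
$\mathbb{S}^n\times\mathbb{R}$ in \cite{FOR11}, and the extension to
$\lambda$-biharmonic submanifolds in \cite{AN24} starts from the same
tensor field $\Phi$. For hypersurfaces the gap was enlarged in
\cite{N21}. According to \cite{AN24}, the gap theorem was obtained
independently, by another technique, in \cite{WW12}. We have not been
able to consult that article, and our comparisons refer to \cite{BO12}.

Here each of the three stages is replaced by a few lines. Let $x$ be the
position vector, $\xi=H/|H|$ and $A=A_\xi$. The Bochner formula, applied
to the components of $x$ and $\xi$, gives
$$
\Delta A=m|H|(I-A^2).
$$
The curvature of $M$ is never computed, since it enters only through a
commutator which vanishes by symmetry. When $|H|<1$, the identity forces
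$A$ to have an eigenvalue $\leq-1$, so that $2m(1-|H|)=|I-A|^2\geq4$,
and this is the bound. In the equality case $A^2=I$, and the projections
onto the two factors are the explicit maps $(x\mp\xi)/2$, so no
decomposition theorem is needed.

Two of these ingredients are known. The identity for $\Delta A$ is
equivalent to the biharmonic case of the Simons type formula of
\cite{BO12}. The maps $(x\mp\xi)/2$ are the spectral components, in the
sense of B.-Y.~Chen, of a proper biharmonic submanifold with constant
mean curvature (see \cite{BMO08,BMO13}, and \cite{LO14} for this
expression); immersions whose spectral components span orthogonal
subspaces were studied in \cite{C91}. What we contribute is the
derivation of the identity, the way the bound is read off from it, and
the use of the spectral components as product coordinates.

The preliminary section fixes the terminology and states the classical
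facts we rely on. The main section contains the identity (Lemma
\ref{lem: DeltaA}) and the splitting (Lemma \ref{lem: split}), followed
by the gap theorem (Theorem \ref{th: gap}) and by the classification for
$\nabla A_H=0$ (Theorem \ref{th: parallel}).

Throughout, manifolds are smooth and connected, and submanifolds are
immersed. Compactness is never assumed, and completeness only where
stated.

\section{Preliminaries}

Let $N^k$ be a submanifold of a Euclidean sphere of radius $r$ centered
at the origin. Its position vector $y$ and its mean curvature vector
field $H^N$ in that sphere are related by the Beltrami formula
\begin{equation}\label{eq: Beltrami}
\Delta y=k\left(\frac{y}{r^2}-H^N\right).
\end{equation}
In particular, for $r=1/\sqrt2$, the submanifold is minimal if and only
if $\Delta y=2ky$ (see \cite{T66}).

Consider an orthogonal decomposition $\mathbb{R}^{n+1}=V_1\oplus V_2$,
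$\dim V_i=n_i+1$, and minimal submanifolds $M_i^{m_i}$ of the spheres
$\mathbb{S}^{n_i}(1/\sqrt2)\subset V_i$, with position vectors $y_i$.
Their {\it standard product} is the Riemannian product $M_1\times M_2$,
immersed in $\mathbb{S}^n$ by $y_1+y_2$. With $m=m_1+m_2$, formula
\eqref{eq: Beltrami} gives
$$
mH=m(y_1+y_2)-2m_1y_1-2m_2y_2=(m_1-m_2)(y_2-y_1),
$$
and so
\begin{equation}\label{eq: H_product}
|H|=\frac{|m_1-m_2|}{m}.
\end{equation}
For $m_1\neq m_2$ these are the proper biharmonic examples of
\cite{CMO02}. We call $\varphi:M\to\mathbb{S}^n$ an {\it open part} of
the standard product if it factors through a local isometry
$M\to M_1\times M_2$. When $\varphi$ is injective, this local isometry
identifies $M$ with an open subset of the product.

The only curvature identity we need is the following one (see, for
example, \cite{P16}). It applies to vector valued functions component by
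component.

\begin{lemma}[Bochner formula]\label{lem: Bochner}
Every smooth function $f$ on a Riemannian manifold satisfies
$$
\Delta(df)=d(\Delta f)-df\circ\Ric,
$$
where $\Delta(df)=-\trace\nabla^2df$ and $\Ric$ is the Ricci tensor,
regarded as a symmetric endomorphism of the tangent bundle.
\end{lemma}

Finally, a smooth minimal submanifold of a Euclidean sphere is real
analytic (see \cite{M58}). This fact serves only to assemble local
factors into global ones.

\section{Main results}

\subsection{Proper biharmonic submanifolds with $\nabla^\perp H=0$}\quad

Let $\varphi:M^m\to\mathbb{S}^n$ be proper biharmonic with
$\nabla^\perp H=0$. Then $h=|H|$ is a positive constant. We put
$\xi=H/h$ and $A=A_\xi=A_H/h$, and we regard $\xi$ and the position
vector $x$ as maps $M\to\mathbb{R}^{n+1}$. Their values are orthogonal
unit vectors. Since $\xi$ is parallel in the normal bundle, the
Weingarten formula and the definition of $H$ read
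\begin{equation}\label{eq: Weingarten}
d\xi=-dx\circ A,\qquad \trace A=mh.
\end{equation}

\begin{lemma}\label{lem: DeltaA}
Let $M^m$ be proper biharmonic in $\mathbb{S}^n$, with
$\nabla^\perp H=0$. Then
\begin{equation}\label{eq: system}
\Delta x=m(x-h\xi),\qquad \Delta\xi=m(\xi-hx),
\end{equation}
and
\begin{equation}\label{eq: DeltaA}
\Delta A=mh(I-A^2).
\end{equation}
\end{lemma}

\begin{proof}
The first equation of \eqref{eq: system} is \eqref{eq: Beltrami}. The
Euclidean derivative of a section $W$ of $\varphi^{-1}(T\mathbb{S}^n)$
is $dW(X)=\nabla^\varphi_XW-\langle dx(X),W\rangle x$. Using this for
$W=\xi$, then for $W=\nabla^\varphi_Y\xi=-dx(AY)$, and taking the trace,
we find $\Delta\xi=\Delta^\varphi\xi-(\trace A)x$. The second equation
of \eqref{eq: system} now follows from \eqref{eq: bih}.

By \eqref{eq: Weingarten} and \eqref{eq: system}, the Bochner formulas
for $x$ and $\xi$ are
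\begin{align*}
\Delta(dx)&=dx\circ(mI+mhA-\Ric),\\
-\Delta(d\xi)&=dx\circ(mA+mhI-A\circ\Ric).
\end{align*}
On the other hand, the Leibniz rule applied to $-d\xi=dx\circ A$ gives,
in a local orthonormal frame field $\{X_i\}$,
$$
-\Delta(d\xi)=\Delta(dx)\circ A+dx\circ\Delta A
-2\sum_{i=1}^m(\nabla_{X_i}dx)\circ(\nabla_{X_i}A).
$$
The last sum takes values normal to $M$, because $\nabla dx$ is the
second fundamental form of $M$ in $\mathbb{R}^{n+1}$. Comparing the
tangent parts, we get
$$
\Delta A-mh(I-A^2)={\Ric}\circ A-A\circ\Ric .
$$
The left-hand side is symmetric and the right-hand side is
skew-symmetric, hence both vanish.
\end{proof}

When the right-hand side of \eqref{eq: DeltaA} is zero, a product
structure can be written down explicitly.

\begin{lemma}\label{lem: split}
Let $M^m$ be proper biharmonic in $\mathbb{S}^n$, with
$\nabla^\perp H=0$, $h<1$ and $A^2=I$. Then each point of $M$ has a
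neighborhood which is a standard product $N_1^{m_1}\times N_2^{m_2}$ of
embedded minimal submanifolds, where $2m_1=m(1+h)$ and $2m_2=m(1-h)$.
The projections onto the factors are
$$
\psi_1=\frac{x-\xi}{2},\qquad \psi_2=\frac{x+\xi}{2}.
$$
\end{lemma}

\begin{proof}
From the definitions and \eqref{eq: system} we have
\begin{equation}\label{eq: psi}
x=\psi_1+\psi_2,\qquad |\psi_i|^2=\tfrac12,\qquad
\langle\psi_1,\psi_2\rangle=0,\qquad \Delta\psi_i=2m_i\psi_i .
\end{equation}
By \eqref{eq: Weingarten}, $d\psi_i=dx\circ P_i$, with $P_1=(I+A)/2$ and
$P_2=(I-A)/2$. As $A^2=I$, these are complementary orthogonal
projections, of ranks $\trace P_i=m_i>0$. By the constant rank theorem,
$\psi_i$ maps a neighborhood of the given point onto an embedded
$m_i$-dimensional submanifold $N_i$ of $\mathbb{R}^{n+1}$. Since
$$
|d\psi_1(X)|^2+|d\psi_2(X)|^2=|X|^2\qquad\text{and}\qquad m_1+m_2=m,
$$
the map $(\psi_1,\psi_2)$ is a local isometry into the Riemannian
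product $N_1\times N_2$. After shrinking the $N_i$, it is an isometry
from a neighborhood $U$ of the point {\it onto} $N_1\times N_2$.

Thus every pair $(y_1,y_2)\in N_1\times N_2$ equals
$(\psi_1(q),\psi_2(q))$ for some $q\in U$, and \eqref{eq: psi} gives
$\langle y_1,y_2\rangle=0$. If $V_2$ is the linear span of $N_2$ and
$V_1=V_2^\perp$, it follows that $N_i$ lies in the sphere of radius
$1/\sqrt2$ of $V_i$, and that $U$ is immersed by $y_1+y_2$. The last
equation of \eqref{eq: psi} becomes $\Delta y_i=2m_iy_i$ on $N_i$, so
$N_i$ is minimal in that sphere by \eqref{eq: Beltrami}.
\end{proof}

We come to the gap theorem.

\begin{theorem}[\cite{BO12}]\label{th: gap}
Suppose that $M^m$, $m>2$, is proper biharmonic in $\mathbb{S}^n$, with
$\nabla^\perp H=0$ and $0<|H|<1$. Then $|H|\leq\frac{m-2}{m}$. Equality
holds exactly when $M$ is an open part of a standard product
$$
M_1^{m-1}\times\mathbb{S}^1(1/\sqrt2)\subset\mathbb{S}^n,
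$$
with $M_1$ minimal in $\mathbb{S}^{n-2}(1/\sqrt2)$.
\end{theorem}

\begin{proof}
Let $a_1\geq\ldots\geq a_m$ be the eigenvalues of $A$ at an arbitrary
point. As $\trace A=mh$ is constant, the trace of \eqref{eq: DeltaA}
gives $|A|^2=m$, and therefore
\begin{equation}\label{eq: norm}
|I-A|^2=\sum_{i=1}^m(1-a_i)^2=2m(1-h).
\end{equation}
This is also constant, so \eqref{eq: DeltaA} yields
\begin{align*}
0=-\tfrac12\Delta|I-A|^2&=|\nabla A|^2+\langle\Delta A,I-A\rangle\\
&=|\nabla A|^2+mh\sum_{i=1}^m(1+a_i)(1-a_i)^2 .
\end{align*}
If $a_m>-1$, all the terms are nonnegative and must vanish. Then every
$a_i$ equals $1$ and $h=1$, contrary to the hypothesis. Hence
$a_m\leq-1$, and \eqref{eq: norm} gives
$$
2m(1-h)\geq(1-a_m)^2\geq4,
$$
that is, $h\leq\frac{m-2}{m}$.

The products in the statement have $h=\frac{m-2}{m}$ by
\eqref{eq: H_product}. Conversely, if $h=\frac{m-2}{m}$, both
inequalities above are equalities, so $a_m=-1$ and
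$a_1=\ldots=a_{m-1}=1$ everywhere. By Lemma \ref{lem: split}, $M$ is
covered by standard products $U=N_1^{m-1}\times N_2^1$. Parametrized by
arc length, the curve $N_2$ satisfies $y''=-2y$. Its span $V_2$ is
therefore a plane, generated at any $q\in U$ by $\psi_2(q)$ and
$d\psi_2(T_qM)$. This plane is locally constant as a function of $q$,
hence constant on $M$. Consequently, one decomposition
$\mathbb{R}^{n+1}=V_2^\perp\oplus V_2$ serves for all $U$: the $N_2$ are
arcs of one circle $\mathbb{S}^1(1/\sqrt2)$ and the $N_1$ are minimal in
one sphere $\mathbb{S}^{n-2}(1/\sqrt2)$.

It remains to regard the pieces $N_1$ as a single immersed manifold,
which is the usual construction of analytic continuation. For $q\in U$,
let $\pi(q)$ be the germ of $N_1$ at $\psi_1(q)$. It does not depend on
$U$, since $\psi_1:U\to N_1$ is open. Give $M_1=\pi(M)$ the smooth
structure in which the sets $\pi(U)\cong N_1$ are open submanifolds.
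This space is Hausdorff: two distinct germs either differ in base point
or tangent space, or are represented by graphs of distinct analytic maps
on a common ball, which agree on no nonempty open set. It is connected
and second countable, because $\pi$ is continuous, open and onto. The
base point map immerses $M_1$ minimally in
$\mathbb{S}^{n-2}(1/\sqrt2)$, and $\varphi$ factors through the local
isometry $(\pi,\psi_2):M\to M_1\times\mathbb{S}^1(1/\sqrt2)$.
\end{proof}

\subsection{Proper biharmonic submanifolds with $\nabla^\perp H=0$ and
$\nabla A_H=0$}\quad

The second classification theorem of Balmu\c s and Oniciuc requires no
further computation.

\begin{theorem}[\cite{BO12}]\label{th: parallel}
Suppose that $M^m$ is proper biharmonic in $\mathbb{S}^n$, with
$\nabla^\perp H=0$, $\nabla A_H=0$ and $0<|H|<1$. Then $M$ is locally a
standard product
$$
M_1^{m_1}\times M_2^{m_2}\subset\mathbb{S}^{n_1}(1/\sqrt2)\times
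\mathbb{S}^{n_2}(1/\sqrt2)\subset\mathbb{S}^n
$$
of minimal submanifolds, with $m_1+m_2=m$, $n_1+n_2=n-1$ and
$|H|=\frac{m_1-m_2}{m}$.
\end{theorem}

\begin{proof}
As $A$ is parallel, \eqref{eq: DeltaA} gives $A^2=I$, and Lemma
\ref{lem: split} applies.
\end{proof}

The global statements follow as well.

\begin{corollary}
In Theorem \ref{th: parallel}, $M$ is an open part of a single standard
product. If $M$ is complete, in that theorem or in the equality case of
Theorem \ref{th: gap}, then the factors are complete and $M$ is a
Riemannian covering of the whole product. If, moreover, $\varphi$ is
injective, then $M$ coincides with the product.
\end{corollary}

\begin{proof}
In Lemma \ref{lem: split} the factor $N_2$ is connected and analytic, so
each of its nonempty open subsets spans $V_2$. Thus $V_2$ is the same
for overlapping neighborhoods, hence for all of them. The last paragraph
of the proof of Theorem \ref{th: gap}, applied to both factors, provides
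the required local isometry $M\to M_1\times M_2$. For the remaining
assertions, recall that a local isometry from a complete manifold to a
connected one is a covering map, and that its target is complete.
\end{proof}

\begin{remark}
The derivation of \eqref{eq: norm} used neither $h<1$ nor $m>2$. It
shows that $h\leq1$, with equality only if $A=I$. In that case $\psi_2$
is constant and, by \eqref{eq: psi} and \eqref{eq: Beltrami}, $M$ is
minimal in a small hypersphere $\mathbb{S}^{n-1}(1/\sqrt2)$. For $m=2$
the inequality $2m(1-h)\geq4$ is impossible, so $h=1$. This recovers the
classification of proper biharmonic surfaces with $\nabla^\perp H=0$
obtained in \cite{BMO08}.
\end{remark}

\end{document}
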